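\documentclass[letterpaper,11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\scs}{\mathrm{scs}}

\title{Sudoku Needs Fewer Clues than Latin Squares:\\ Bounding the Minimum Number of Clues via Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniquely solvable $9\times9$ sudoku has at least 17 clues. We consider the same problem for $N\times N$ grids with $h\times w$ boxes. For Latin squares, which have no boxes, the minimum was recently shown to be $\lfloor N^2/4\rfloor$, and this number is also an upper bound for sudoku. We prove that $1/4$ is not the right constant for sudoku: when $h$ and $w$ are both large, $(31/135+o(1))N^2<0.23N^2$ clues suffice. In the other direction, we prove that a uniquely solvable puzzle has at least $\lfloor w^2/4\rfloor$ clues in every stack. This gives an explicit lower bound for every box shape, and shows that the minimum has order $N^2$ whenever one side of the boxes is bounded. The proofs do not use a computer.
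\end{abstract}

\tableofcontents

\section{Introduction}

Sudoku with $h\times w$ boxes is played on an $N\times N$ grid, $N=hw$, tiled by boxes of $h$ rows and $w$ columns. Some cells, the \emph{clues}, are filled at the start. The solver has to fill the others, using $N$ digits, so that no digit is repeated in a row, column or box. A puzzle is \emph{proper} if this can be done in exactly one way. We write $\scs(h,w)$ for the least number of clues in a proper puzzle. A horizontal line of boxes is a \emph{band} and a vertical line of boxes is a \emph{stack}, so there are $w$ bands and $h$ stacks.

McGuire, Tugemann and Civario \cite{MTC} proved by exhaustive search that $\scs(3,3)=17$. Their theorem is sharp, and what it leaves open is the behaviour of larger grids.

\begin{center}
\fbox{\parbox{9cm}{\centering As the grid grows, what proportion of the cells of a proper sudoku puzzle must be clues?}}
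\end{center}

There is a natural guess. Without the boxes, the minimum is exactly $\lfloor N^2/4\rfloor$, by a theorem of Bean \cite{Bean}. The extremal Latin square can be rearranged into a sudoku grid, so $\scs(h,w)\le\lfloor N^2/4\rfloor$. Moreover, Li \cite{Li} has shown that $N^2$ is the correct order of magnitude for square boxes. One might therefore expect the answer to be a quarter. Our main result is that it is not.

\begin{thm}\label{thm:upper}
For all $h,w\ge2$, with $N=hw$ and an absolute implied constant,
\[
\scs(h,w)\le\Bigl(\frac{31}{135}+O\bigl(h^{-1/4}+w^{-1/2}\bigr)\Bigr)N^2 .
\]
In particular, for every sufficiently large $n$ there is a proper $n^2\times n^2$ sudoku puzzle with fewer than $0.23\,n^4$ clues.
\end{thm}

We also prove a lower bound that holds for every size and every box shape.

\begin{thm}\label{thm:lower}
Let $h,w\ge2$. If some stack of a puzzle contains fewer than $\lfloor w^2/4\rfloor$ clues, then the puzzle has an even number of solutions. Consequently
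\[
\scs(h,w)\ge\max\bigl(h\lfloor w^2/4\rfloor,\ w\lfloor h^2/4\rfloor\bigr).
\]
\end{thm}

Thus $N^2/(4h)-h/4\le\scs(h,w)\le N^2/4$. This determines the order of magnitude when $h$ is fixed and $w$ grows, a case that Li's theorem does not cover.

\subsection{Outline of the method}

We regard the digits as moments in time. The proof of Theorem~\ref{thm:upper} has three steps:
\begin{enumerate}
\item turn any timetable that assigns bands to columns into a completed grid, and find a test for uniqueness (Sections~\ref{sec:grids} and~\ref{sec:strategy});
\item write down a timetable with two kinds of band, fast and slow, and choose the cells to erase (Section~\ref{sec:construction});
\item check that the puzzle is proper, and count its clues (Sections~\ref{sec:unique} and~\ref{sec:count}).
\end{enumerate}
The proof of Theorem~\ref{thm:lower} is independent of this and is given in Section~\ref{sec:lower}.

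\subsection{Further comments}

We do not determine the true proportion, and we do not claim that $31/135$ is optimal. For square boxes the lower limit of $\scs(n,n)/n^4$ is positive by \cite{Li}, the upper limit is at most $31/135$, and the gap between these bounds remains open. Theorem~\ref{thm:upper} is asymptotic and gives nothing new for small grids. For square boxes, Theorem~\ref{thm:lower} is explicit for every $n$, but it is weaker than Li's bound when $n$ is large.

\section{History}

\subsection{Earlier work}

\begin{itemize}
\item Besides $\scs(3,3)=17$, the values $\scs(2,2)=4$, $\scs(2,3)=8$ and $\scs(2,4)=14$ are known. The last two are computer results of Russell and of Lass; see \cite{MTC}.

\item The cyclic Latin square of order $N$ is determined by $\lfloor N^2/4\rfloor$ entries in two opposite corners \cite{CvR,CDS}. Counting from $0$, give row $i$ of band $a$ the number $wi+a$, give column $j$ of stack $b$ the number $wb+j$, and write in each cell the sum of its two numbers modulo $N$. Every box then contains every residue, which explains the bound $\scs(h,w)\le\lfloor N^2/4\rfloor$. We know of no earlier asymptotic bound with a smaller constant.

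\item For Latin squares, Hatami and Qian \cite{HQ} proved a quadratic lower bound, and Bean \cite{Bean} obtained the exact value. Bean shows that a partial Latin square with fewer than $\lfloor N^2/4\rfloor$ entries has an even number of completions. Theorem~\ref{thm:lower} adapts his theorem and its proof to a single stack.

\item Herzberg and Murty \cite{HM} asked whether $\scs(n,n)=o(n^4)$, and Mahdian and Mahmoodian \cite{MM} conjectured that the order is $n^4$. Li \cite{Li} proved the conjecture, with an unspecified constant, using Keevash's decomposition theorem.

\item Cooper and Kirkpatrick \cite{CK} studied clue sets in the language of graph colouring. Eppstein and Zhang \cite{EZ} showed that most completed grids need $n^4-O(n^4/\log n)$ clues, so the grids used below are very special.
\end{itemize}

\subsection{A heuristic account of the constant}

This subsection is motivation only. The cyclic pattern can be laid on a sudoku grid in two ways. In the first, each band sweeps across the columns of a stack many times as the digits increase, and a quarter of each band consists of clues. In the second, each band crosses the columns only once. A band that is a fraction $x\in[-\frac12,\frac12]$ of the way out of step then has a fraction $|x|$ of clues. The average is again a quarter, but now some bands are cheap.

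We use slow bands of the second kind, with $|x|\le\frac13$ only, for two fifths of the grid. They cost $\frac16$ on average. Fast bands of the first kind fill the remaining space. Making room for the slow bands raises their cost from $\frac14$ to $\frac14+\frac7{324}$, which is less than the saving.

\section{A family of sudoku grids}\label{sec:grids}

The digits are $0,\dots,N-1$. We denote by $(a,i;b,j)$ the cell in row $i$ of band $a$ and column $j$ of stack $b$, where $0\le i,b<h$ and $0\le j<w$. We call $j$ the \emph{offset} of the cell and $i+b$ its \emph{level}. For $0\le\ell<2h$, the \emph{diagonal} $D(a,\ell,j)$ is the set of cells of band $a$ with level $\ell$ and offset $j$. It has at most $h$ cells, and is empty if $\ell=2h-1$.

Let $0\le u<h$. A \emph{lower} diagonal $D(a,u,j)$ meets once each of the rows $i\le u$ and the stacks $b\le u$. An \emph{upper} diagonal $D(a,u+h,j')$ meets once each of the rows $i>u$ and the stacks $b>u$. Their union therefore meets every row and every box of band $a$ exactly once, whatever $j$ and $j'$ are.

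\begin{defn}
A \emph{schedule} is a sequence $\pi_0,\dots,\pi_{N-1}$ of bijections from the bands to the offsets in which each pair $(a,j)$ occurs exactly $h$ times. A \emph{labelling} assigns the labels $0,\dots,h-1$ bijectively to the $h$ occurrences of each pair.
\end{defn}

\begin{lemma}\label{lem:grid}
Take a labelled schedule. Whenever $\pi_k(a)=j$, and this occurrence has label $u$, write $k$ in all cells of $D(a,u,j)\cup D(a,u+h,j)$. The result is a completed sudoku grid.
\end{lemma}

\begin{proof}
Each diagonal is filled once. As noted above, $k$ occurs once in every row and every box. In each stack it occupies offset $\pi_k(a)$ in band $a$, so it also occurs once in every column.
\end{proof}

\begin{lemma}\label{lem:extend}
A sequence of bijections from the bands to the offsets in which each pair occurs at most $h$ times can be extended to a schedule.
\end{lemma}

\begin{proof}
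Join $a$ to $j$ by one edge for each missing occurrence of $(a,j)$. If the sequence has length $L$, this bipartite multigraph is regular of degree $N-L$. By K\"onig's theorem it is a union of $N-L$ edge-disjoint perfect matchings, which we append.
\end{proof}

\section{Overall strategy for uniqueness}\label{sec:strategy}

We shall recover the digits in increasing order, using weights. This is the usual linear programming certificate, and it is close to the degeneration arguments of Strassen \cite{Strassen}. The boxes are useful because they allow the multiplier $\lambda$ below to vary from band to band.

\begin{lemma}\label{lem:weights}
Let $S$ be a completed grid, $E$ a set of cells, and $G$ a real function on the offsets. Suppose that whenever $E$ has a cell in band $a$ containing the digit $k$, there is a real number $\lambda$ with the following property. Among the cells of $E$ in band $a$ whose digit is at least $k$, the function
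\[
\varphi=\lambda(i+b)+G(j)
\]
takes its least value precisely at the cells containing $k$. Then erasing $E$ from $S$ leaves a proper puzzle.
\end{lemma}

\begin{proof}
Let $S'$ be a solution, and assume inductively that all digits below $k$ have the same positions in $S$ and $S'$. Let $X$ and $X'$ be the sets of cells of $E$ that contain $k$ in $S$ and in $S'$, respectively. Since the clues agree, $X$ and $X'$ meet the same rows, the same columns and the same boxes, each once. In particular they have equally many cells in each band.

For each band $a$ that they meet, let $\lambda_a$ be the given multiplier. In $\varphi=\lambda_ai+\lambda_ab+G(j)$, the three terms depend only on the row, the box and the column, respectively. Hence $\sum_X\varphi=\sum_{X'}\varphi$.

Every cell of $X'$ has digit at least $k$ in $S$, so its weight is at least the common weight of the cells of $X$ in the same band. Equality of the two sums forces equality for every cell. Thus $X'\subseteq X$, and so $X'=X$.
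\end{proof}

\section{Construction of the puzzle}\label{sec:construction}

Put
\[
m=\Bigl\lfloor\min\bigl((h/12)^{1/4},(w/30)^{1/2}\bigr)\Bigr\rfloor .
\]
We may assume $m\ge5$, since otherwise Theorem~\ref{thm:upper} is trivial. It suffices to construct a proper puzzle with at most $(31/135+O(1/m))N^2$ clues. Set
\[
W=\Bigl\lfloor\frac w{3m}\Bigr\rfloor\ge10m,\qquad
C=\Bigl\lfloor\frac{3W}5\Bigr\rfloor,\qquad
q=\Bigl\lfloor\frac h{9m^3+3m^2}\Bigr\rfloor\ge m .
\]
Then
\begin{equation}\label{eq:sizes}
3mW=w\bigl(1-O(1/m)\bigr),\qquad 9m^3q=h\bigl(1-O(1/m)\bigr).
\end{equation}

\subsection{Windows, slots and time}

Cut the offsets into $3m$ consecutive intervals, called \emph{windows}, and number them $g=0,\dots,3m-1$ from left to right. We can arrange that window $g$ has size $W_g\in\{W,W+1\}$.

A \emph{step} is one term $\pi_k$ of the schedule. We specify the first $27m^4qW\le N$ steps, grouped as follows.
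\begin{center}
\begin{tabular}{|l|l|}\hline
one \emph{round} & $W$ steps\\
one \emph{epoch} & $q$ rounds\\
one \emph{stage} & $9m^2$ epochs\\
one \emph{period} & $m$ stages\\\hline
\end{tabular}
\end{center}
There are $3m$ periods $p=0,\dots,3m-1$, and $3m^2$ stages $s=0,\dots,3m^2-1$.

A \emph{slot} is a pair $(g,\theta)$ with $0\le\theta<W_g$. At step $t$ of every round, $0\le t<W$, this slot points to position $(t-\theta)\bmod W_g$ of window $g$, with positions counted from $0$. At each step the $w$ slots point to the $w$ different offsets. Within one round, no slot points to the same offset twice. In each epoch we shall assign the bands bijectively to the slots, and $\pi_k(a)$ will be the offset to which the slot of $a$ points.

\subsection{Slow and fast bands}

Choose $2mC$ bands, call them \emph{slow}, and name them $[\theta,d]$, where $0\le\theta<C$ and $-m\le d<m$. Throughout period $p$, the band $[\theta,d]$ occupies the slot
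\[
\bigl((p+d)\bmod 3m,\ \theta\bigr).
\]
A window is \emph{busy} while it holds slow bands. Every window is busy in exactly $2m$ periods.

The other $w'=w-2mC\ge9mW/5$ bands are \emph{fast}. Number them $0,\dots,w'-1$. In each stage, number the remaining slots $0,\dots,w'-1$, window by window. In epoch $e$ of the stage, $0\le e<9m^2$, fast band $x$ takes the slot with number
\[
\bigl(x+\lfloor ew'/(9m^2)\rfloor\bigr)\bmod w'.
\]
Define $c(g,s)=(2m+1)q$ if window $g$ is busy in stage $s$, and $c(g,s)=(5m+1)q$ otherwise. For every $g$,
\begin{equation}\label{eq:budget}
\sum_s c(g,s)=2m^2(2m+1)q+m^2(5m+1)q=(9m^3+3m^2)q\le h .
\end{equation}

\begin{lemma}\label{lem:visits}
A fast band spends at most $c(g,s)$ rounds of stage $s$ in window $g$. The steps specified so far extend to a schedule.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ slots of window $g$ are left for fast bands. The points $x+ew'/(9m^2)$ are equally spaced on a circle of length $w'$. Band $x$ is in window $g$ precisely when its point lies in a certain half-open arc of length $\sigma$. This happens in at most
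\[
\lceil9m^2\sigma/w'\rceil\le\lceil5m\sigma/W\rceil
\]
epochs. We always have $\sigma\le W+1$, and for a busy window $\sigma\le2W/5+2$. As $W\ge10m$, the number of epochs is at most $5m+1$ and $2m+1$, respectively. This proves the first assertion.

By \eqref{eq:budget}, a fast band spends at most $h$ rounds in any window. A slow band spends $9m^3q\le h$ rounds in each window. Hence each pair $(a,j)$ occurs at most $h$ times, and Lemma~\ref{lem:extend} applies.
\end{proof}

Fix such an extension.

\subsection{Passes and their heights}

Number the steps of an epoch $0,\dots,qW-1$. A band in slot $(g,\theta)$ makes $q-1$ \emph{passes} during the epoch, consisting of the steps
\[
\theta+yW,\ \theta+yW+1,\ \dots,\ \theta+(y+1)W-1\qquad(0\le y\le q-2).
\]
These steps lie in the epoch because $\theta\le W$. At step $\delta$ of a pass, $0\le\delta<W$, the band is at position $\delta$ of the window if $\theta+\delta<W$, and at position $\delta+W_g-W$ otherwise. So \emph{the offsets strictly increase along a pass}. The set $J(g,\theta)$ of offsets visited depends only on the slot.

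Each pass receives a \emph{height}. For a slow band, the passes in each period receive the heights $0,1,2,\dots$ in chronological order. These heights are less than $h$. For the fast bands, define integers $\nu(g,s)$ by $\nu(3m-1,0)=\lfloor h/3\rfloor$ and
\begin{align*}
\nu(g-1,0)&=\nu(g,0)+(5m+1)q+
\begin{cases}3m^2q,& m\le g<2m,\\0,&\text{otherwise},\end{cases}\\
\nu(g,s+1)&=\nu(g,s)+c(g,s).
\end{align*}
The passes of a fast band in window $g$ during stage $s$ receive the heights $\nu(g,s),\nu(g,s)+1,\dots$ in chronological order. By Lemma~\ref{lem:visits}, these are less than $\nu(g,s+1)$.

It follows from \eqref{eq:budget} that the heights of a fast band in window $g$ increase with time and lie in the interval $[\nu(g,0),\nu(g,0)+h)$. Since $m\ge5$,
\[
\nu(g,0)\le h/3+15m^2q+3m^3q\le h,
\]
so all heights are less than $2h$.

The next lemma says that the fast bands are always further advanced in the windows to the left.

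\begin{lemma}\label{lem:staircase}
For $1\le g<3m$ and $0\le s<3m^2$ we have $\nu(g-1,s)\ge\nu(g,s+1)$.
\end{lemma}

\begin{proof}
Let $\beta(g,s)$ be $1$ if window $g$ is busy in stage $s$, and $0$ otherwise. Extend it periodically in $s$. Then
\[
\beta(g-1,s)=\beta(g,s+m),\qquad c(g,s)=(5m+1)q-3mq\,\beta(g,s).
\]
Therefore
\begin{align*}
\sum_{s'<s}\bigl(c(g,s')-c(g-1,s')\bigr)
&=3mq\Bigl(\sum_{s'=s}^{s+m-1}\beta(g,s')-\sum_{s'=0}^{m-1}\beta(g,s')\Bigr)\\
&\le3m^2q\bigl(1-\beta(g,0)\bigr).
\end{align*}
Now $\beta(g,0)=0$ exactly when $m\le g<2m$. The definition of $\nu(g-1,0)$ thus gives $\nu(g-1,s)-\nu(g,s)\ge(5m+1)q\ge c(g,s)$.
\end{proof}

\subsection{The grid and the erased cells}

For any band, the passes in a given window have distinct heights modulo $h$. Label each occurrence that belongs to a pass by the height of that pass modulo $h$. Give the other occurrences of each pair the unused labels in any order. Lemma~\ref{lem:grid} produces a completed grid, which we now modify in the slow bands.

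For fixed $\theta$, the $2m$ bands $[\theta,d]$ make their passes at the same steps and with the same heights. Let $k$ be a step of such a pass, of height $u$. Put $j_d=\pi_k([\theta,d])$ and $j_{-m-1}=j_{m-1}$. For every $d$, move the digit $k$
\[
\text{from}\quad D([\theta,d],u+h,j_d)\qquad\text{to}\quad D([\theta,d],u+h,j_{d-1}).
\]
Make all these moves simultaneously, for all $\theta$ and $k$, and call the result $S$.

\begin{lemma}
$S$ is a completed sudoku grid.
\end{lemma}

\begin{proof}
Each digit keeps its rows and boxes. In each stack $b>u$ the move permutes the offsets of $k$ cyclically among the bands $[\theta,d]$, and in the other stacks it changes nothing. So each digit still occurs once in every column.

It remains to see that each cell is filled once. Fix a band $[\theta,d]$ and a height $u$ that occurs. There is one pass of this height in every period $p$. Reading window numbers modulo $3m$, this pass originally fills level $u+h$ at the offsets $J(p+d,\theta)$. After the move it fills that level at the offsets $J(p+d-1,\theta)$, or $J(p+m-1,\theta)$ if $d=-m$. As $p$ runs through all residues modulo $3m$, the same diagonals are filled, each once.
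\end{proof}

The set $E$ of erased cells consists of the following.
\begin{enumerate}
\item[(E1)] For each step $k$ of a pass of height $\ell$ by a fast band $a$, the diagonal $D(a,\ell,\pi_k(a))$. It holds the digit $k$.
\item[(E2)] For each step $k$ of a pass by a slow band $[\theta,d]$ with $d>-m$, in a period $p$ with $1\le p+d\le3m-1$, both diagonals of that band that hold $k$.
\end{enumerate}
In (E2), the lower diagonal lies in window $p+d$ and the upper one lies in window $p+d-1$.

\section{The puzzle has only one solution}\label{sec:unique}

\begin{prop}
Erasing $E$ from $S$ leaves a proper puzzle.
\end{prop}

\begin{proof}
Let $\Lambda=8N$, and for an offset $j$ in window $g$ put $G(j)=\Lambda^{g+1}+j$. Note that $G(j)\le2\Lambda^{g+1}$. We verify the hypothesis of Lemma~\ref{lem:weights} for a digit $k$ and a band $a$. On a diagonal of level $\ell$ and offset $j$, the function $\varphi$ has the constant value $\lambda\ell+G(j)$. An erased diagonal of band $a$ will be called \emph{later} if its digit exceeds $k$.

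\medskip\noindent\emph{Fast bands.}
Suppose that step $k$ lies in stage $s$ and erases the diagonal of level $\ell$ and offset $j$, in window $g$. Take $\lambda=G(j)$. The weight of this diagonal is
\[
M=(\ell+1)G(j)\le4h\Lambda^{g+1}<\Lambda^{g+2}.
\]
A later diagonal has weight greater than $M$ if its level exceeds $\ell$, or if it lies in a window to the right of $g$.

Consider a later diagonal in a window $g'<g$. By Lemma~\ref{lem:staircase}, its level is at least
\[
\nu(g',s)\ge\nu(g-1,s)\ge\nu(g,s+1)>\ell ,
\]
so this case is already covered. Finally, a later diagonal in window $g$ with level at most $\ell$ must belong to the current pass. It then has level $\ell$ and offset greater than $j$, so its weight also exceeds $M$.

\medskip\noindent\emph{Slow bands.}
Now step $k$ erases a diagonal of level $u$ and offset $j$ in window $g\ge1$, and a diagonal of level $u+h$ and offset $j^-$ in window $g-1$. Take
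\[
\lambda=\frac{G(j)-G(j^-)}h\ge\frac{\Lambda^{g+1}-\Lambda^g}h\ge w .
\]
The two diagonals then have the same weight $M=\lambda u+G(j)$, and $M\le2G(j)<\Lambda^{g+2}$. Since $\lambda\ge w$, within a single window a higher level always gives a greater weight. There are three kinds of later diagonal.
\begin{itemize}
\item One from the current pass has the same window and level as one of our two diagonals, and a greater offset.
\item One from a subsequent pass in the same period has the same window as one of our two diagonals, and a higher level.
\item One from a subsequent period either lies to the right of window $g$, and so has weight at least $\Lambda^{g+2}$, or is an upper diagonal in window $g$, and so has level at least $h>u$.
\end{itemize}
In each case the weight exceeds $M$. Lemma~\ref{lem:weights} now applies.
\end{proof}

\section{Counting the clues: the final calculation}\label{sec:count}

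Every band has $h^2w$ cells. Since $W\ge10m$, the proportion of slow bands is $2mC/w=2/5+O(1/m)$.

\subsection*{Fast bands}

In window $g$, the erased diagonals of a fast band have levels in $[\nu(g,0),\nu(g,0)+h)$. Over all offsets there are $hw$ diagonals with levels in these ranges. The band erases a different one of them at each step of each pass. By \eqref{eq:sizes}, the number erased is
\[
27m^4(q-1)W=hw\bigl(1-O(1/m)\bigr).
\]
So the diagonals in these ranges that are not erased contain only $O(h^2w/m)$ cells.

For $0\le\nu\le h$, the number of pairs $(i,b)$ with $i+b\notin[\nu,\nu+h)$ is
\[
\frac{\nu(\nu+1)}2+\frac{(h-\nu)(h-\nu-1)}2
=h^2\Bigl(\frac14+\Bigl(\frac\nu h-\frac12\Bigr)^2\Bigr)+O(h).
\]
By \eqref{eq:sizes} and the definition of $\nu$, we have $\nu(g,0)/h-\frac12=f\bigl(g/(3m)\bigr)+O(1/m)$, where
\[
f(x)=\begin{cases}
1/6,&0\le x\le1/3,\\
1/2-x,&1/3\le x\le2/3,\\
-1/6,&2/3\le x\le1 .
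\end{cases}
\]
The windows have equal sizes up to a factor $1+O(1/m)$, and
\[
\int_0^1f(x)^2\,dx=\frac1{54}+\frac1{324}=\frac7{324}.
\]
The proportion of clues in a fast band is therefore
\[
\frac14+\frac7{324}+O(1/m)=\frac{22}{81}+O(1/m).
\]

\subsection*{Slow bands}

For $d>-m$, rule (E2) applies to the band $[\theta,d]$ in at least $3m-|d|-1$ periods. Each step of a pass erases $h$ cells, so each such period erases
\[
9m^3(q-1)Wh=\frac{h^2w}{3m}\bigl(1-O(1/m)\bigr)
\]
cells. The proportion of clues in this band is thus at most $|d|/(3m)+O(1/m)$. The bands with $d=-m$ form a fraction $1/(2m)$ of the slow bands. Averaging over $d$, the proportion of clues in the slow bands is at most $\frac16+O(1/m)$.

\subsection*{The total}

The proportion of clues in the whole puzzle is at most
\[
\frac35\cdot\frac{22}{81}+\frac25\cdot\frac16+O(1/m)=\frac{31}{135}+O(1/m).
\]
This completes the proof of Theorem~\ref{thm:upper}.\qed

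\section{A lower bound for every box shape}\label{sec:lower}

The idea of counting completions modulo $2$ by elimination and the pigeonhole principle is Bean's \cite{Bean}. We give it in an algebraic form suited to a rectangle. This form is related to Fedder's criterion \cite{Fedder} and to the geometric rank of matrix multiplication \cite{KMZ}, but no result from these papers is needed.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a stack with fewer than $\lfloor w^2/4\rfloor$ clues, and group the solutions by their entries outside this stack. It suffices to show that each nonempty group has even size. We may therefore assume that the rest of the grid is filled and that a solution exists.

The set of digits that each row receives in the stack is now determined, so the box conditions hold automatically. A solution is just a filling of the empty cells that gives each row and each column its missing digits. Let $e>Nw-\lfloor w^2/4\rfloor$ be the number of empty cells.

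Let $X=(x_{rk})$ be an $N\times N$ matrix and $Y=(y_{kc})$ an $N\times w$ matrix of indeterminates over $\mathbb F_2$. Here $r$ indexes rows, $k$ digits, and $c$ the columns of the stack. Put
\[
F=\prod_{(r,c)\text{ empty}}(XY)_{rc}
=\prod_{(r,c)\text{ empty}}\ \sum_kx_{rk}y_{kc}.
\]
Take the variables $x_{rk}$ with $k$ missing from row $r$, and the variables $y_{kc}$ with $k$ missing from column $c$. There are $2e$ of them, and the coefficient of their product in $F$ is the number of solutions modulo $2$. Let $\partial$ differentiate once with respect to each of these variables. Since $F$ is homogeneous of degree $2e$, the polynomial $\partial F$ is a constant, equal to that coefficient.

Put $\rho=\lfloor w/2\rfloor$ and write
\[
X=\begin{pmatrix}X_1&X_2\end{pmatrix},\qquad
Y=\begin{pmatrix}Y_{11}&Y_{12}\\Y_{21}&Y_{22}\end{pmatrix},
\]
where $X_1$ has $\rho$ columns and $Y_{11}$ is $\rho\times\rho$. Work in the ring $R$ obtained from the polynomial ring by inverting $\det Y_{11}$. With
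\[
U=X_1Y_{11}+X_2Y_{21},\qquad V=Y_{22}-Y_{21}Y_{11}^{-1}Y_{12},
\]
we have
\[
XY=\begin{pmatrix}U&\ UY_{11}^{-1}Y_{12}+X_2V\end{pmatrix}.
\]
So every entry of $XY$ lies in the ideal generated by the entries of $U$ and $V$. The number of these generators is
\[
N\rho+(N-\rho)(w-\rho)=Nw-\lfloor w^2/4\rfloor<e .
\]
When $F$ is expanded in terms of the generators, every term must use one of them twice. Hence $F=\sum_zz^2F_z$, where $z$ runs over the generators and $F_z\in R$.

The partial derivatives extend to $R$, and in characteristic $2$ they commute with multiplication by a square. Thus $\partial F=\sum_zz^2\,\partial F_z$. Evaluate this at the point where $Y_{11}$ is the identity matrix and all other variables are $0$. Every generator vanishes there, so the constant $\partial F$ is $0$. The number of solutions is therefore even.

It follows that a proper puzzle has at least $\lfloor w^2/4\rfloor$ clues in each of its $h$ stacks. Transposing the grid gives the other bound.
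\end{proof}

\begin{thebibliography}{99}

\bibitem{Bean} R.~Bean, \emph{A counting proof for the smallest critical set in a Latin square}, arXiv:2610.18199 (2026).

\bibitem{CDS} J.~Cooper, D.~Donovan and J.~Seberry, \emph{Latin squares and critical sets of minimal size}, Australas. J. Combin. 4 (1991), 113--120.

\bibitem{CK} J.~Cooper and A.~Kirkpatrick, \emph{Critical sets for Sudoku and general graphs}, arXiv:1302.0318 (2013).

\bibitem{CvR} D.~Curran and G.~H.~J.~van Rees, \emph{Critical sets in Latin squares}, Proc. Eighth Manitoba Conference on Numerical Mathematics and Computing (1978), 165--168.

\bibitem{EZ} D.~Eppstein and X.~Zhang, \emph{Sudoku grids that require many clues}, arXiv:2607.05728 (2026).

\bibitem{Fedder} R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. 278 (1983), 461--480.

\bibitem{HQ} H.~Hatami and Y.~Qian, \emph{Teaching dimension, VC dimension and critical sets for Latin squares}, arXiv:1606.00032 (2016).

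\bibitem{HM} A.~M.~Herzberg and M.~R.~Murty, \emph{Sudoku squares and chromatic polynomials}, Notices Amer. Math. Soc. 54 (2007), 708--717.

\bibitem{KMZ} S.~Kopparty, G.~Moshkovitz and J.~Zuiddam, \emph{Geometric rank of tensors and subrank of matrix multiplication}, Discrete Analysis 2023:1.

\bibitem{Li} J.~Li, \emph{How many clues determine a unique Sudoku?}, arXiv:2612.06985 (2026).

\bibitem{MM} M.~Mahdian and E.~S.~Mahmoodian, \emph{Sudoku rectangle completion}, arXiv:1704.08136 (2017).

\bibitem{MTC} G.~McGuire, B.~Tugemann and G.~Civario, \emph{There is no 16-clue Sudoku: solving the Sudoku minimum number of clues problem via hitting set enumeration}, Exp. Math. 23 (2014), 190--217; arXiv:1201.0749.

\bibitem{Strassen} V.~Strassen, \emph{Relative bilinear complexity and matrix multiplication}, J. Reine Angew. Math. 375/376 (1987), 406--443.

\end{thebibliography}

\end{document}
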